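\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Positive Proportion Livshits Theorem by Reflection]{A Reflection Proof of the Positive Proportion Livshits Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilsavor and Marshall Reber proved that a H\"older function over a transitive Anosov system is a coboundary as soon as its periods vanish on a set of closed orbits of positive weighted upper density. We give a short proof based on exchanging the tails of two orbits at a first passage time. It treats diffeomorphisms and flows together, and it needs no limit theorem, zeta function or transfer operator estimate. For flows, the hypothesis of joint nonintegrability is relaxed to topological mixing.
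\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f^t$ is a transitive $C^1$ Anosov diffeomorphism or flow of a closed connected Riemannian manifold $M$. For a H\"older function $\phi : M \to \R$, put
\[
S_t\phi(x) \coloneqq \begin{dcases} \sum_{k=0}^{t-1} \phi(f^k x) & \text{in discrete time},\\ \int_0^t \phi(f^s x)\,ds & \text{in continuous time}. \end{dcases}
\]
We call $\phi$ a \emph{coboundary} if some H\"older $\kappa : M \to \R$ satisfies $S_t\phi = \kappa \circ f^t - \kappa$ for all $t$, and we call two functions \emph{cohomologous} if they differ by a coboundary.

Write $P$ for the set of closed orbits, prime or not. An orbit $\gamma \in P$ has a length $\ell(\gamma)$ and a \emph{period} $\ell_\phi(\gamma) \coloneqq S_{\ell(\gamma)}\phi(x_\gamma)$, where $x_\gamma$ is any point of $\gamma$. By the Livshits theorem \cite{Livshits}, $\phi$ is a coboundary if all its periods are zero. By the nonpositive Livshits theorem \cite{LT1,LT2}, $\phi$ is cohomologous to a nonpositive function if none of its periods is positive.

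Dilsavor and Marshall Reber \cite{DMR} showed that a positive proportion of zero periods is already enough for the first conclusion. Their theorem is an ingredient in the rigidity work of Gogolev and Rodriguez Hertz \cite{GRH}, and our purpose is to give it an elementary proof. For $A \subseteq P$, let $A(n)$ and $A(T,\Delta)$ consist of the orbits in $A$ with $\ell(\gamma) = n$ and with $T < \ell(\gamma) \leq T+\Delta$, respectively. Given H\"older functions $\phi, \psi : M \to \R$, let $\PP(\psi)$ be the topological pressure of $\psi$, and set
\[
Q \coloneqq \{\gamma \in P \mid \ell_\phi(\gamma) = 0\}, \qquad w(A) \coloneqq \sum_{\gamma \in A} \exp(\ell_\psi(\gamma)).
\]

\begin{theorem}\label{thm:diffeo}
For a transitive Anosov diffeomorphism and any H\"older $\phi$ and $\psi$, the condition
\[ \limsup_{n \to \infty} \frac{w(Q(n))}{w(P(n))} > 0 \]
implies that $\phi$ is a coboundary.
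\end{theorem}

\begin{theorem}\label{thm:flow}
For a topologically mixing Anosov flow, any H\"older $\phi$ and $\psi$, and any $\Delta > 0$, the condition
\[ \limsup_{T \to \infty} \frac{w(Q(T,\Delta))}{w(P(T,\Delta))} > 0 \]
implies that $\phi$ is a coboundary. When $\PP(\psi) \geq 0$, so does the condition
\[ \limsup_{T \to \infty} \frac{w(Q(0,T))}{w(P(0,T))} > 0. \]
\end{theorem}

These contain \cite[Theorems 1.1 and 1.2]{DMR}, where the last assertion is made for $\PP(\psi) > 0$ and the flow is assumed to be transitive with $E^s \oplus E^u$ not integrable. Indeed, a transitive Anosov flow which is not topologically mixing is a constant roof suspension \cite{Plante}, and then $E^s \oplus E^u$ is integrable. As noted in \cite{DMR}, such suspensions are covered by Theorem \ref{thm:diffeo}.

The proof in \cite{DMR} goes through central limit theorems for the periods. For diffeomorphisms the required theorem is due to Coelho and Parry \cite{CP}. For flows it is a weighted form of a theorem of Cantrell and Sharp \cite{CS}, obtained by contour integration of an $L$-function with the help of Dolgopyat's estimates \cite{Dolgopyat}. Several neighboring results have other proofs. Sharp \cite{Sharp} derives an analogue for null-homologous orbits from precise counting asymptotics and large deviations. Gogolev and Rodriguez Hertz \cite{GRH} give a soft proof of a weaker statement: if on each closed orbit one of finitely many H\"older functions has zero period, then one of them is a coboundary. Cantrell and Reyes \cite{CR} prove related results for marked length spectra by comparing exponential growth rates.

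Our argument is easiest to see on the full shift on the symbols $\pm 1$, with $\phi$ the first coordinate and $\psi = 0$. Let $q_n(a)$ be the proportion of words of length $n$ with sum $a$. For even $n$ the number $q_n(0)$ has order $n^{-1/2}$, so growth rates cannot detect that it tends to zero. Instead, fix $j \geq 1$, read two words until their partial sums first differ by $2j$, and exchange their tails at that moment. This is an involution, defined on all but a proportion $o(1)$ of the pairs. If both words had sum zero, then the first new word has sum $\pm 2j$. Hence
\[ q_n(0)^2 \leq q_n(2j) + q_n(-2j) + o(1), \]
and summing over $1 \leq j \leq N$ gives $\limsup q_n(0)^2 \leq 1/N$ for every $N$.

This exchange is the classical reflection principle \cite[Chapter III]{Feller}, in the two-path form used by Karlin and McGregor \cite{KM}. Our observation is that the argument above tolerates bounded errors in the sums and bounded factors in the weights. It can therefore be run with specification and the Gibbs property, and orbits need only be counted up to a constant factor. It does not yield the central limit theorem of \cite{DMR}.

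For completeness, we also give a direct proof of the companion results \cite[Theorems 1.3 and 1.4]{DMR}.

\begin{theorem}\label{thm:nonpos}
Let $\phi$ be H\"older and let $Q' \coloneqq \{\gamma \in P \mid \ell_\phi(\gamma) > 0\}$. Suppose either that $f$ is a transitive Anosov diffeomorphism and $|Q'(n)|$ grows subexponentially, or that $f^t$ is a topologically mixing Anosov flow and one of $|Q'(T,\Delta)|$, $|Q'(0,T)|$ grows subexponentially in $T$. Then $\phi$ is cohomologous to a nonpositive function.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

A transitive Anosov diffeomorphism of a connected manifold is topologically mixing \cite[Section 18.3]{KH}, so from now on $f^t$ is topologically mixing in both cases. For a diffeomorphism, all times are integers and $\Delta = 1$, so that $P(T,\Delta) = P(T+1)$. Let
\[ d_t(x,y) \coloneqq \max_{0 \leq s \leq t} d(f^s x, f^s y), \qquad B_t(x,r) \coloneqq \{y \in M \mid d_t(x,y) < r\}. \]
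We write $X \lesssim Y$ for $X = O(Y)$. Implied constants may depend on the system and on $\phi, \psi, \Delta$ and the constants $\eps, C$ below. They never depend on points, orbits or times, or on the numbers called $a$ and $b$.

Recall that the topological entropy $\PP(0)$ is positive and that each set $P(0,T)$ is finite. Apart from this and the two Livshits theorems, we use only the following textbook properties. They hold for every sufficiently small $\eps > 0$, and we fix one such $\eps$.

\begin{enumerate}
\item[(A1)] \emph{Bounded distortion.} For each H\"older $\chi : M \to \R$, the difference $|S_t\chi(x) - S_t\chi(y)|$ is bounded uniformly over all $t \geq 0$ and all $x, y$ with $d_t(x,y) \leq 4\eps$.

\item[(A2)] \emph{Expansivity.} Suppose that $d(f^t x, f^{h(t)} y) \leq 4\eps$ for all $t$, where $h(t) = t$ for a diffeomorphism, and $h : \R \to \R$ is continuous with $h(0) = 0$ for a flow. Then $y = f^s x$ for some time $s$ with $|s| < 1$.

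\item[(A3)] \emph{Specification.} For each $\Delta$ there is a time $g > 0$ with the following property. For all $x, y \in M$ and $s, t \geq 0$, there are $\gamma \in P(s+t+2g, \Delta)$ and $z \in \gamma$ such that
\[ d_s(z,x) < \eps/2, \qquad d_t(f^{s+g}z, y) < \eps/2. \]

\item[(A4)] \emph{Gibbs property.} The equilibrium state $\mu$ of a H\"older function $\psi$ is weak mixing, so that $\mu \times \mu$ is ergodic for $f^1 \times f^1$. For each $r \in (0,4\eps]$ there is $K_r \geq 1$ such that, for all $x \in M$ and $t \geq 0$,
\[ K_r^{-1} \leq \frac{\mu(B_t(x,r))}{\exp(S_t\psi(x) - t\PP(\psi))} \leq K_r. \]
\end{enumerate}

For diffeomorphisms, see \cite{BowenBook} and \cite[Sections 18.3 and 20.3]{KH}. For flows, see \cite{BowenFlows,BW,Franco} and the account in \cite{FH}. The form of (A3) comes from the fact that Bowen's specification theorem prescribes the length of the shadowing orbit, exactly for a diffeomorphism and up to an arbitrarily small error for a mixing flow.

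\section{Proofs of the main theorems}

We first record a covering estimate. For a flow, choose $\alpha > 0$ so that $d(x, f^u x) \leq \eps$ for all $x \in M$ and $|u| \leq \alpha$. For a diffeomorphism, put $\alpha = 1$. Given $s \geq 0$ and $\gamma \in P(T,\Delta)$ with $T \geq 1$, let $N_s(\gamma) \coloneqq \bigcup_{z \in \gamma} B_s(z,\eps)$. This set is covered by $O(T)$ balls $B_s(p,2\eps)$ whose centers are spaced at time intervals $\alpha$ along $\gamma$. If $\mu$ is the equilibrium state of $\psi$, then (A4) gives
\begin{equation}\label{eq:tube}
\mu(N_s(\gamma)) \lesssim T \max_{p \in \gamma} \exp(S_s\psi(p) - s\PP(\psi)).
\end{equation}

\subsection{Proof of Theorems \ref{thm:diffeo} and \ref{thm:flow}}

The main step is to show that Birkhoff sums cannot concentrate on intervals of bounded length.

\begin{theorem}\label{thm:spread}
Let $\phi$ and $\psi$ be H\"older, and let $\mu$ be the equilibrium state of $\psi$. If $\ell_\phi(\gamma)/\ell(\gamma)$ is not constant on $P$, then for every $C > 0$,
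\[ \lim_{T \to \infty}\, \sup_{b \in \R}\, \mu(|S_T\phi - b| \leq C) = 0. \]
\end{theorem}

This statement is also a consequence of Ratner's central limit theorem and the criterion for positive variance \cite{Ratner}. We use neither, and prove it by reflection in Section \ref{sec:reflection}. To pass from $\mu$ to closed orbits we use covering and packing, in the manner of Bowen \cite{BowenFlows} and Franco \cite{Franco}. Let $Q_*$ be the set of prime orbits in $Q$.

\begin{lemma}\label{lem:count}
Suppose that $\PP(\psi) = 0$.
\begin{enumerate}
\item[(a)] For all large $T$, we have $w(P(T,\Delta)) \gtrsim 1/T$.
\item[(b)] There is $C > 0$ such that $w(Q_*(T,\Delta)) \lesssim \mu(|S_T\phi| \leq C)/T$ for all $T \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (A3) with $s = T-2g$ and $t = 0$, the sets $N_{T-2g}(\gamma)$ with $\gamma \in P(T,\Delta)$ cover $M$. By \eqref{eq:tube}, each has measure $O(T\exp(\ell_\psi(\gamma)))$.

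(b) It suffices to bound $w(Q_*(T',\alpha))$ for $T \leq T' < T+\Delta$. We claim that the balls
\[ B_{T'}(f^k x_\gamma, \eps), \qquad \gamma \in Q_*(T',\alpha), \quad k = 0, 1, \dots, \lfloor T \rfloor - 1, \]
are pairwise disjoint. Suppose that those centered at $p = f^k x_\gamma$ and $p' = f^{k'} x_{\gamma'}$ meet, so that $d_{T'}(p,p') < 2\eps$. Put $h(t) = t\ell(\gamma')/\ell(\gamma)$. Then
\[ d(f^t p, f^{h(t)} p') \leq 4\eps \quad \text{for } 0 \leq t < \ell(\gamma). \]
For a diffeomorphism this holds because both lengths equal $T'+1$. For a flow it holds because $t$ and $h(t)$ are both within $\alpha$ of $tT'/\ell(\gamma) \in [0,T']$. By periodicity the inequality extends to all $t$, so (A2) gives $p' = f^s p$ with $|s| < 1$. Since both orbits are prime and longer than $T$, this forces $\gamma = \gamma'$ and $k = k'$, as claimed.

By (A4), each of the $\lfloor T \rfloor$ balls attached to $\gamma$ has measure $\gtrsim \exp(\ell_\psi(\gamma))$. By (A1), on these balls $S_T\phi = \ell_\phi(\gamma) + O(1) = O(1)$. Adding up their measures proves (b).
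\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:diffeo} and \ref{thm:flow}]
Suppose that $\phi$ is not a coboundary. We show that
\begin{equation}\label{eq:goal}
\lim_{T \to \infty} \frac{w(Q(T,\Delta))}{w(P(T,\Delta))} = 0.
\end{equation}
We may assume that $Q$ is nonempty. Since $Q \neq P$ by the Livshits theorem, Theorem \ref{thm:spread} applies. Subtracting $\PP(\psi)$ from $\psi$ changes the ratio in \eqref{eq:goal} by a factor of at most $e^{|\PP(\psi)|\Delta}$, so we may also assume that $\PP(\psi) = 0$. By Lemma \ref{lem:count}(a), we need $w(Q(T,\Delta)) = o(1/T)$. For the prime orbits this follows at once from Lemma \ref{lem:count}(b) and Theorem \ref{thm:spread}.

As usual, the other orbits are exponentially negligible. By (A1) and Theorem \ref{thm:spread}, $\mu(B_t(x,\eps)) \to 0$ uniformly in $x$ as $t \to \infty$. Thus (A4) provides a time $\tau$ with $S_\tau\psi \leq -1$ everywhere, and averaging this over any $\gamma \in P$ gives $\ell_\psi(\gamma) \leq -\ell(\gamma)/\tau$. Now let $T \geq \Delta$, and let $\gamma \in Q(T,\Delta)$ be the $k$th iterate of a prime orbit $\gamma_0$, where $k \geq 2$. Then $\gamma_0 \in Q_*(0,T)$ and
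\[ \ell_\psi(\gamma) \leq \ell_\psi(\gamma_0) - \frac{(k-1)\ell(\gamma_0)}{\tau} \leq \ell_\psi(\gamma_0) - \frac{T}{2\tau}. \]
Each $\gamma_0$ has $O(1)$ iterates in $P(T,\Delta)$, and $w(Q_*(0,T)) \lesssim T$ by Lemma \ref{lem:count}(b). These orbits therefore have total weight $O(Te^{-T/(2\tau)})$, which proves \eqref{eq:goal}.

For the last assertion of Theorem \ref{thm:flow}, return to the original $\psi$ and assume that $\PP(\psi) \geq 0$. Lemma \ref{lem:count}(a), applied to $\psi - \PP(\psi) \leq \psi$, gives $w(P(T,1)) \gtrsim 1/T$, and hence $w(P(0,T)) \to \infty$. Given $\eta > 0$, use \eqref{eq:goal} to find $T_0$ with $w(Q(t,1)) \leq \eta\, w(P(t,1))$ for all $t \geq T_0$. Cutting unit intervals off the right end of $(0,T]$, we get
\[ w(Q(0,T)) \leq w(P(0,T_0+1)) + \eta\, w(P(0,T)). \]
Since $\eta$ is arbitrary, $w(Q(0,T))/w(P(0,T)) \to 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonpos}}

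Here the point is that a single positive period produces exponentially many.

\begin{proof}[Proof of Theorem \ref{thm:nonpos}]
By the nonpositive Livshits theorem, it is enough to show that $Q'$ is empty. Suppose that $y$ lies on a closed orbit along which $\phi$ has average $c > 0$, and choose $\theta \in (0,1)$ with $(1-\theta)c > \theta\|\phi\|_\infty$. For large $T$, put $s = \lfloor \theta T \rfloor$ and $t = T - 2g - s$. For every $x \in M$, (A3) and (A1) give $\gamma \in P(T,\Delta)$ with $x \in N_s(\gamma)$ and
\[ \ell_\phi(\gamma) \geq ct - s\|\phi\|_\infty - O(1) > 0. \]
So the sets $N_s(\gamma)$ with $\gamma \in Q'(T,\Delta)$ cover $M$. By \eqref{eq:tube} with $\psi = 0$,
\[ |Q'(0,T+\Delta)| \geq |Q'(T,\Delta)| \gtrsim e^{\theta\PP(0)T}/T. \]
As $\PP(0) > 0$, this contradicts the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{thm:spread}}\label{sec:reflection}

Fix $C > 0$ and normalize $\psi$ so that $\PP(\psi) = 0$, which does not change $\mu$. Write $\mu(A \mid B) \coloneqq \mu(A \cap B)/\mu(B)$ and
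\[ D_t(x,y) \coloneqq S_t\phi(x) - S_t\phi(y). \]
The exchange of tails takes the following form. Whatever can follow an initial segment of the orbit of $y$ can also follow that of $x$, with comparable probability and with the total sum shifted by $D_t(x,y)$.

\begin{lemma}\label{lem:switch}
There is $C' > 0$ such that, for all $x, y \in M$, $b \in \R$ and $0 \leq t \leq T$,
\[
\mu\bigl(|S_T\phi - b| \leq C \bigm| B_t(y,2\eps)\bigr) \lesssim \mu\bigl(|S_T\phi - b - D_t(x,y)| \leq C' \bigm| B_t(x,\eps)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Y \coloneqq B_t(y,2\eps) \cap \{|S_T\phi - b| \leq C\}$. Choose a maximal family $y_1, \dots, y_m \in Y$ with $d_{T-t}(f^t y_i, f^t y_j) \geq 2\eps$ for $i \neq j$. Any two points of $Y$ are at $d_t$-distance less than $4\eps$, so by maximality the balls $B_T(y_i,4\eps)$ cover $Y$.

By (A3) with $\Delta = 1$, there are points $z_i$ with $d_t(z_i,x) < \eps/2$ and $d_{T-t}(f^{t+g}z_i, f^t y_i) < \eps/2$. Every point $z$ of $Z_i \coloneqq B_{T+g}(z_i,\eps/2)$ then satisfies
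\[ d_t(z,x) < \eps, \qquad d_{T-t}(f^{t+g}z, f^t y_i) < \eps. \]
In particular, the $Z_i$ are pairwise disjoint subsets of $B_t(x,\eps)$. Moreover, for $z \in Z_i$ and $\chi \in \{\phi,\psi\}$, (A1) gives
\begin{align*}
S_{T+g}\chi(z) &= S_t\chi(x) + S_{T-t}\chi(f^t y_i) + O(1) \\
&= S_T\chi(y_i) + S_t\chi(x) - S_t\chi(y) + O(1).
\end{align*}
The case $\chi = \phi$ shows that $|S_T\phi - b - D_t(x,y)| \leq C'$ on each $Z_i$, for a uniform constant $C'$. The case $\chi = \psi$, together with (A4), shows that
\[ \frac{\mu(B_T(y_i,4\eps))}{\mu(B_t(y,2\eps))} \lesssim \frac{\mu(Z_i)}{\mu(B_t(x,\eps))}. \]
Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Let $\nu \coloneqq \mu \times \mu$ and $R \coloneqq C' + 2\|\phi\|_\infty$. Given $T \geq 0$, $b \in \R$ and $a > 0$, define
\begin{align*}
A &\coloneqq \{x \in M : |S_T\phi(x) - b| \leq C\}, \\
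E_a &\coloneqq \{x \in M : a - R \leq |S_T\phi(x) - b| \leq a + R\}, \\
H_{a,T} &\coloneqq \{(x,y) \in M \times M : |D_n(x,y)| > a \text{ for some integer } n \in [0,T]\}.
\end{align*}

\emph{Step 1: for each $a$, we have $\nu(H_{a,T}) \to 1$ as $T \to \infty$.}
By hypothesis, $\phi$ has different averages along the orbits of two periodic points $p$ and $q$, so $|D_n(p,q)| > 2a$ for some integer $n$. The set $\{|D_n| > 2a\}$ is thus open and nonempty, and it has positive $\nu$-measure by (A4). By ergodicity of $\nu$, for almost every $(x,y)$ this set contains $(f^k x, f^k y)$ for some integer $k \geq 0$. Then $|D_{k+n}(x,y) - D_k(x,y)| > 2a$, so $(x,y) \in H_{a,T}$ for all $T \geq k+n$.

\smallskip
\emph{Step 2: there is a constant $K$, independent of $T$, $b$ and $a$, such that}
\begin{equation}\label{eq:reflection}
\nu\bigl(H_{a,T} \cap (M \times A)\bigr) \leq K\mu(E_a).
\end{equation}
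Call $(x,y,n)$ a \emph{crossing} if $n \in [0,T]$ is an integer and
\[ a < |D_n(x,y)| \leq a + 2\|\phi\|_\infty, \]
and call $B_n(x,\eps) \times B_n(y,\eps)$ its \emph{box}. Every $(x,y) \in H_{a,T}$ forms a crossing with the first $n$ for which $|D_n(x,y)| > a$.

We select crossings as in Vitali's covering lemma. For $n = 0, 1, \dots, \lfloor T \rfloor$ in turn, keep choosing crossings with time $n$ whose boxes miss all boxes chosen earlier, for as long as this is possible. The process stops, since for fixed $T$ the measures of the boxes are bounded below. Let $(x_i,y_i,n_i)$ be the chosen crossings, let $U_i \times V_i$ be their boxes, and put $U_i' \coloneqq B_{n_i}(x_i,2\eps)$ and $V_i' \coloneqq B_{n_i}(y_i,2\eps)$. The box of any crossing $(x,y,n)$ meets some $U_i \times V_i$ with $n_i \leq n$, and then $(x,y) \in U_i' \times V_i'$. Hence the sets $U_i' \times V_i'$ cover $H_{a,T}$.

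By (A4), we have $\nu(U_i' \times V_i') \lesssim \nu(U_i \times V_i)$. By Lemma \ref{lem:switch} and the choice of $R$, we have $\mu(A \mid V_i') \lesssim \mu(E_a \mid U_i)$. Since the chosen boxes are disjoint,
\begin{align*}
\nu\bigl(H_{a,T} \cap (M \times A)\bigr) &\leq \sum_i \nu(U_i' \times V_i')\,\mu(A \mid V_i') \\
&\lesssim \sum_i \nu(U_i \times V_i)\,\mu(E_a \mid U_i) \\
&= \sum_i \nu\bigl((U_i \cap E_a) \times V_i\bigr) \leq \nu(E_a \times M) = \mu(E_a).
\end{align*}

\smallskip
\emph{Step 3: conclusion.}
Let $N \geq 1$ be an integer. The sets $E_a$ with $a = 3R, 6R, \dots, 3NR$ are pairwise disjoint, so one of them has measure at most $1/N$. For this $a$ we have $H_{a,T} \supseteq H_{3NR,T}$, and \eqref{eq:reflection} gives
\[ \mu(A) = \nu(M \times A) \leq \frac{K}{N} + 1 - \nu(H_{3NR,T}). \]
The right side does not depend on $b$, and by Step 1 it tends to $K/N$ as $T \to \infty$. Since $N$ is arbitrary, the theorem follows.
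\end{proof}

\end{document}
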